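\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Diff}{\mathrm{Diff}}
\numberwithin{equation}{section}

\begin{document}

\title[Integrability in the spherical DAHA]{Generalized Macdonald operators, integrability and the genus of the one-body curve}
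\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spherical DAHA of $GL_N$ attaches an interacting $N$-body difference operator to every Laurent polynomial $P(x,y)$. We ask when this operator is integrable, assuming that the origin is interior to the Newton polygon of $P$. If the generic curve $P=E$ has genus at least two, we prove for every $N\geq2$ that the operator commutes only with its own polynomials, and that no quantum many-body correction restores integrability. If the polygon is reflexive, we construct $N$ commuting operators for all values of the coefficients, and show that they generate the centralizer. For generic coefficients this settles the question for every such polygon.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: Hamiltonians from generalized Macdonald operators}

\subsection{Introduction}

Di Francesco and Kedem \cite{DFK} deformed the difference operators that solve the quantum $Q$-system, and placed the resulting generalized Macdonald operators in the spherical double affine Hecke algebra (DAHA) and the elliptic Hall algebra. These algebras have generators $u_\ga$ indexed by the nonzero points of $\Z^2$. The generators on a line through the origin commute \cite{BS,SV}. The lines give the Macdonald--Ruijsenaars system and its $SL_2(\Z)$ images, studied as integrable systems in \cite{MMP}. In their section on shuffle products, the authors of \cite{DFK} propose a search for further commuting families, and find one for each gauge transformation of the Macdonald operators. This paper addresses the general question: which linear combinations of the $u_\ga$ are integrable Hamiltonians?

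Examples are known. Van Diejen coupled the Ruijsenaars model to external fields, by degenerating systems of type $BC$ \cite{vD94,vD95}; see \cite{KH} for the elliptic case and \cite{Tak} for further degenerations. Some of these systems were obtained from the type $A$ DAHA in \cite{FV}. Rains \cite{Rains} explained the elliptic van Diejen system by an elliptic pencil on a rational surface. A related classical example is Kontsevich's matrix system \cite{WE}. For Schr\"odinger operators there are also classification results, surveyed in \cite{Osh}. We know of no such result for Hamiltonians of arbitrary order in the DAHA.

\subsection{The Hamiltonians}

Let $\K=\C(q^{1/2},t^{1/2})$, let $\Gamma_i$ be the shift $x_i\mapsto qx_i$, and put
$$v(s)=\frac{t^{1/2}s-t^{-1/2}}{s-1}.$$
For $0\leq\al\leq N$, let $F$ be a Laurent polynomial symmetric in its first $\al$ and in its last $N-\al$ variables. The generalized Macdonald operators are, up to normalization,
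\begin{equation}\label{defD}
\cD_\al(F)=\sum_{I\subset[1,N],\ |I|=\al}F(x_I;x_{I^c})\prod_{i\in I,\ j\notin I}v(x_i/x_j)\prod_{i\in I}\Gamma_i .
\end{equation}
Together with the monomials $Z^{(a,b)}=q^{Nab/2}(x_1\cdots x_N)^a(\Gamma_1\cdots\Gamma_N)^b$, they generate the spherical DAHA $\cH_N$ over $\K$. We put $\cH_0=\K$.

The group $SL_2(\Z)$ acts on $\cH_N$, and the elements $u_\ga$ are determined by $u_{(m,0)}=\sum_ix_i^m$ and $g(u_\ga)=u_{g\ga}$. For instance,
\begin{equation}\label{uone}
u_{(n,\pm1)}=q^{\pm n/2}\sum_{i}x_i^n\prod_{j\neq i}v\big((x_i/x_j)^{\pm1}\big)\,\Gamma_i^{\pm1}
\end{equation}
are the modes of the two fundamental currents of \cite{DFK}. To a Laurent polynomial without constant term we attach a Hamiltonian:
$$P(x,y)=\sum_{\ga=(a,b)\neq0}c_\ga x^ay^b,\qquad H_P=\sum_\ga c_\ga u_\ga\in\cH_N .$$
Unless stated otherwise, $c_\ga\in\C$. We write $P_i=P(x_i,y_i)$.

To take classical limits, fix an irrational number $\kappa$. Embed $\K$ in $\LL=\C((\hbar))$ by $q=e^\hbar$, $t=e^{\kappa\hbar}$, and let $\cO=\C[[\hbar]]$. Call an element of $\cH_N\otimes\LL$ \emph{regular} if its coefficients lie in the ring $\cO[x_i^{\pm1},(x_i-q^kx_j)^{-1}]$. The regular elements form an $\cO$-algebra $\cA_N$. The \emph{limit} $\bar K$ of $K\in\cA_N$ is obtained by setting $\hbar=0$ and $\Gamma_i=y_i$. We have $\bar H_P=P_1+\cdots+P_N$.

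\subsection{Main results and outline}

By the \emph{genus} of $P$ we mean the geometric genus of an irreducible component of the curve $P=E$, for generic $E\in\C$.

\begin{thm}\label{thmA}
Suppose that the origin is interior to the Newton polygon of $P$, and that $P$ has genus at least $2$. Let $N\geq2$.
\begin{enumerate}
\item The centralizer of $H_P$ in $\cH_N$ is $\K[H_P]$.
\item Let $H\in\cA_N$ be any element with $\bar H=P_1+\cdots+P_N$. Every $K\in\cA_N$ commuting with $H$ is an $\hbar$-adic series $\sum_{n\geq0}\hbar^ng_n(H)$, where the $g_n$ are complex polynomials.
\end{enumerate}
\end{thm}

No genericity is assumed. The corrections allowed in (2) may have any order as difference operators, and may couple any number of particles.

A lattice polygon is \emph{reflexive} if the origin is its only interior lattice point. Its edges then lie at lattice distance one from the origin. There are sixteen such polygons up to $GL_2(\Z)$.

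\begin{thm}\label{thmB}
Let $\Delta$ be reflexive, and let $P$ be supported on the boundary of $\Delta$. For every $N\geq1$ there are pairwise commuting operators $H_1=H_P,H_2,\dots,H_N$ in $\cH_N$ with the following properties.
\begin{enumerate}
\item $H_k$ is a homogeneous polynomial of degree $k$ in the $c_\ga$.
\item $\bar H_k$ is the elementary symmetric function $e_k(P_1,\dots,P_N)$ plus a linear combination of the $e_j(P_1,\dots,P_N)$ with $j<k$. So the $H_k$ are algebraically independent if $P\neq0$.
\item If $c_\ga\neq0$ at the vertices of $\Delta$, the centralizer of $H_P$ in $\cH_N$ is $\K[H_1,\dots,H_N]$.
\end{enumerate}
\end{thm}

If the restriction of $P$ to each edge has only simple roots in $\C^*$, the genus is the number of interior lattice points \cite{Kh}. This gives a dichotomy.

\begin{cor}
Suppose that the origin is interior to the Newton polygon $\Delta$ of $P$, that all edge polynomials have simple roots, and that $N\geq2$. The centralizer of $H_P$ is a polynomial ring in $N$ variables if $\Delta$ is reflexive, and is $\K[H_P]$ otherwise.
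\end{cor}

The main new result is Theorem \ref{thmA}. We expect the systems of Theorem \ref{thmB} to be gauge and Fourier transforms of degenerate van Diejen systems, as some of them visibly are. We neither use nor prove this: the construction here is uniform and stays within type $A$. The case of genus one with a non-reflexive polygon, which requires degenerate edges, is not settled in this paper.

Section \ref{secdaha} recalls the facts about $\cH_N$ that we need. Section \ref{secno} proves Theorem \ref{thmA}, by a WKB expansion with all particles at the same energy. Section \ref{secinf} describes the operators when one particle is sent to infinity. Section \ref{secyes} constructs the $H_k$ from these asymptotics by a Poincar\'e lemma, and proves Theorem \ref{thmB}. Section \ref{secconc} lists what remains open.

\section{The spherical DAHA near $q=t=1$}\label{secdaha}

\subsection{Triangularity}

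Write $K=\sum_\lambda K_\lambda(x)\Gamma^\lambda$ with $\lambda\in\Z^N$. The \emph{levels} of $K$ are the entries $\lambda_i$ of the vectors with $K_\lambda\neq0$. For $\lambda_1\geq\cdots\geq\lambda_N$, let $S_\lambda\subset S_N$ be the stabilizer, and put
$$v_\lambda=\prod_{\lambda_i>\lambda_j}\ \prod_{k=0}^{\lambda_i-\lambda_j-1}v(q^kx_i/x_j).$$
We use the standard Bruhat triangularity of the DAHA (see \cite{Ch,GKV}, and \cite{Rains} for a more general setting):
\begin{itemize}
\item[(T)] If $\lambda$ is maximal in dominance order among the shifts occurring in $K\in\cH_N$, then $K_\lambda$ is $v_\lambda$ times an $S_\lambda$-invariant Laurent polynomial.
\end{itemize}
It comes from the PBW theorem. The spherical algebra is spanned by the elements $\mathbf e\,F(X)T_w\,\mathbf e$, where $\mathbf e$ is the symmetrizer, $w$ is shortest in its double coset, and $F$ is invariant under the corresponding parabolic subgroup. These have independent leading terms of the stated form.

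All the leading terms in (T) are attained by linear combinations of products
\begin{equation}\label{prod}
\cD_{\al_1}(F_1)\cdots\cD_{\al_s}(F_s)\,Z^{(0,b)} .
\end{equation}
Indeed, take $\al_1\geq\cdots\geq\al_s$. Products of symmetric Laurent polynomials in the initial blocks $x_1,\dots,x_{\al_r}$ and in all the variables span the $S_\lambda$-invariants. Induction on $\lambda$ now gives the following.

\begin{lemma}\label{basis}
$\cA_N$ has an $\cO$-basis $B_{\lambda,m}$, where $\lambda$ is dominant and $m$ is an $S_\lambda$-orbit sum of monomials. The element $B_{\lambda,m}\in\cH_N$ has leading term $m\,v_\lambda\Gamma^\lambda$ and no shifts outside the convex hull of $S_N\lambda$. For $b_-<b_+$, the elements with levels in $[b_-,b_+]$ are spanned by the products \eqref{prod} with $b=b_-$ and $s=b_+-b_-$. The limit identifies $\cA_N/\hbar\cA_N$ with $\C[x_i^{\pm1},y_i^{\pm1}]^{S_N}$, and a polynomial with $y$-exponents in $[b_-,b_+]$ has a lift with levels in $[b_-,b_+]$.
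\end{lemma}

Since $\cA_N$ is free, we also have:
\begin{itemize}
\item[(S)] If $V\subset\cH_N\otimes\LL$ is a finite-dimensional subspace, the limits of the regular elements of $V$ form a complex vector space of dimension $\dim V$.
\end{itemize}

\subsection{Grading, $SL_2(\Z)$ action and trace}

The algebra $\cH_N$ is graded by the total degrees in the $x_i$ and in the $\Gamma_i$, and $u_\ga$ has degree $\ga$. The $SL_2(\Z)$ action \cite{Ch,SV,DFK} is defined over $\cO$. It preserves $\cA_N$ and induces the monomial action on the limits. We normalize it so that the Gaussian acts by $\Gamma_i\mapsto q^{1/2}x_i\Gamma_i$. For $N=1$, the element $u_{(a,b)}$ is then
$$z^{(a,b)}:=q^{ab/2}x^a\Gamma^b .$$
Formula \eqref{uone} gives the case $\ga'=(1,0)$, $\ga''=(0,1)$ of the relation
\begin{equation}\label{eha}
[u_{\ga'},u_{\ga''}]=(q^{-1/2}-q^{1/2})\,u_{\ga'+\ga''}\qquad(\det(\ga',\ga'')=1),
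\end{equation}
and the general case follows by the group action.

Let $\tau(K)$ be the constant term of $K_0(x)$, expanded in the region $|x_1|\gg\cdots\gg|x_N|$. Constant terms are unchanged by $q$-shifts, so $\tau$ is a trace. It satisfies $\tau(1)=1$ and vanishes in nonzero degrees. For regular $K$ we have $\tau(K)\in\cO$, and its value at $\hbar=0$ is the constant term $CT(\bar K)$.

\section{Genus at least two: there are no integrals}\label{secno}

In this section $P$, $N$ and $H$ are as in Theorem \ref{thmA}(2).

\subsection{The curve and its flow}

Fix a generic $E$, and let $C$ be the smooth projective model of a component of $P=E$. On $C$, put
$$\theta=x\frac{d}{dx},\qquad\xi=yP_y\,\theta,\qquad\omega=\frac{dx}{xyP_y}.$$
Thus $\xi$ is the Hamiltonian vector field of $P$, and $\omega(\xi)=1$.

\begin{lemma}\label{holo}
The form $\omega$ is holomorphic on $C$. This holds in any genus, provided the origin is interior to the Newton polygon.
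\end{lemma}
\begin{proof}
It is regular on the torus because $E$ is a regular value. Resolve the pencil $P$ on a toric compactification. Each remaining point of $C$ is a general point of a boundary divisor on which $P$ is nonconstant. The order of $\omega$ at that point is the order of $dx\wedge dy/xy=\pm\,dP\wedge\omega$ along the divisor. This two-form has poles only along toric divisors. Along every toric divisor $P$ itself has a pole, because the origin is interior.
\end{proof}

As the genus is at least $2$, the form $\omega$ has a zero $p$. Choose a coordinate $s$ at $p$ with $\omega=d(s^h)$, $h\geq2$, and let $\zeta=e^{2\pi i/h}$. The functions $x,y$ generate $\C(C)$, so they are not both invariant under $s\mapsto\zeta s$. After applying an element of $SL_2(\Z)$, we may assume
\begin{equation}\label{goodx}
x(\zeta s)\neq x(s)\quad\text{in }\C((s)).
\end{equation}

Write $(p_1,\dots,p_N)$ for a point of $C^N$, and define
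$$\cR=\C(C)^{\otimes N}\big[(x_i-x_j)^{-1}\big]\subset\C(C^N),\qquad\Xi=\xi_1+\cdots+\xi_N .$$

\begin{lemma}\label{const}
If $f\in\cR$ and $\Xi f=0$, then $f\in\C$.
\end{lemma}
\begin{proof}
Take any point $p'\in C$, and a coordinate $s$ there with $\omega=d(s^{h'})$, $h'\geq1$. Expand $f=\sum_kf_ks^k$ in the first variable, with $f_k\in\C(C^{N-1})$. The equation $\Xi f=0$ reads
$$\frac{k}{h'}\,f_k+(\xi_2+\cdots+\xi_N)f_{k-h'}=0 .$$
So in any residue class modulo $h'$, the least $k$ with $f_k\neq0$ can only be $k=0$. Hence $f$ has no pole along $\{p_1=p'\}$, and its expansion involves only powers of $s^{h'}$.

Apply this at $p$. Over an algebraic closure of $\C((s))$, we get an equality of rational functions on $C^{N-1}$:
$$f(p(s),p_2,\dots,p_N)=f(p(\zeta s),p_2,\dots,p_N).$$
Suppose $f$ has a pole along a component of $\{x_1=x_j\}$. The left side then has a pole along a divisor $\{p_j=p''\}$ with $x(p'')=x(s)$. The right side has a pole along such a divisor only if $x(p'')=x(\zeta s)$ or $p''$ is defined over $\C$. This contradicts \eqref{goodx}.

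The same applies to every index in place of $1$. So $f$ has no poles on the projective variety $C^N$.
\end{proof}

\subsection{The WKB expansion}

Let $\Diff=\cR[\xi_1,\dots,\xi_N]$ be the ring of differential operators. Choose locally a function $S$ on $C$ with $\theta S=\log y$, and conjugate by $\exp(\sum_iS(p_i)/\hbar)$. This gives a homomorphism $\iota:\cA_N\to\Diff[[\hbar]]$, with
$$\iota(x_i)=x_i,\qquad\iota(\Gamma_i)=y_i\exp\Big(\sum_{k\geq1}\frac{\hbar^k}{(k+1)!}\,\theta_i^k\log y_i\Big)\,e^{\hbar\theta_i}.$$
The coefficient of $\hbar^n$ in $\iota(K)$ has order at most $n$. Its symbol of order $n$ is the degree $n$ term in the Taylor expansion of $\bar K(x_i,y_ie^{\eta_i})$ in $\eta$, where $\eta_i$ is the symbol of $\theta_i$. In particular
\begin{equation}\label{defT}
\iota(H)=NE+\hbar\,\mathsf T,\qquad\mathsf T=\cT+O(\hbar),\qquad\cT=\Xi+w,\quad w\in\cR .
\end{equation}
The function $w$ is $S_N$-invariant. We need nothing else about it, and this is why arbitrary corrections are allowed in Theorem \ref{thmA}.

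\subsection{Collisions}

Work near a general point of the diagonal $\{p_1=p_2\}$. Take local coordinates $\phi_i$ with $d\phi_i=\omega(p_i)$, using the same primitive for $i=1,2$. Set
$$\varphi=\tfrac12(\phi_1-\phi_2),\qquad\psi_2=\tfrac12(\phi_1+\phi_2),\qquad\psi_j=\phi_j\quad(j\geq3).$$
Let $\cF$ be the ring of holomorphic germs that are even in $\varphi$. The interaction enters only through the next lemma, which reflects the symmetry $t\leftrightarrow q/t$.

\begin{lemma}\label{two}
Let $K\in\cH_N\otimes\LL$ and $\iota(K)=\hbar^nL+O(\hbar^{n+1})$. Then $L$ preserves both $\cF$ and $\varphi^{1-2\kappa}\cF$.
\end{lemma}
\begin{proof}
The operator $\cD_\al(F)$ is symmetric, and its coefficients have at most simple poles along $x_1=x_2$. A germ that is even in $\varphi$ and has at most a simple pole is holomorphic. So $\iota(\cD_\al(F))$ preserves $\cF[[\hbar]]$. The same holds for $Z^\ga$, and the first claim follows.

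Put $X=\log(x_1/x_2)$, so that $v(e^{\pm X})=\sinh\frac{X\pm\kappa\hbar}2\big/\sinh\frac X2$. Define
$$W=\exp\Big(G(\hbar\partial_X)\log\sinh\frac X2\Big),\qquad G(z)=\frac{\sinh((\frac12-\kappa)z)}{\sinh(z/2)} .$$
Then
$$\frac{W(X\pm\hbar)}{W(X)}=\frac{\sinh\frac{X\pm(1-\kappa)\hbar}2}{\sinh\frac{X\pm\kappa\hbar}2}.$$
Conjugation by $W$ therefore replaces $t$ by $q/t$ in the factors $v((x_1/x_2)^{\pm1})$ of \eqref{defD}, and changes nothing else. The argument above shows that $W^{-1}\iota(K)W$ preserves $\cF((\hbar))$.

Finally $W=W_0(1+O(\hbar))$ with $W_0=(\sinh\frac X2)^{1-2\kappa}$, which is $\varphi^{1-2\kappa}$ times a unit of $\cF$. Hence $W_0^{-1}LW_0$ preserves $\cF$.
\end{proof}

\begin{thm}\label{key}
Let $L\in\Diff$ be $S_N$-invariant and commute with $\cT$. If $L$ preserves $\cF$ and $\varphi^{1-2\kappa}\cF$ at a general point of the diagonal, then $L\in\C[\cT]$.
\end{thm}
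\begin{proof}
Let $\cC$ be the centralizer of $\cT$ in $\Diff$. Write principal symbols as polynomials in the symbols of the $\xi_i$. For an element of $\cC$ their coefficients are killed by $\Xi$, so they are constant by Lemma \ref{const}. The derivations $[\,\cdot\,,\phi_i]$ preserve $\Diff$, and they preserve $\cC$ because $[\cT,\phi_i]=1$. On symbols they act as the partial derivatives.

Suppose $L\notin\C[\cT]$. Subtracting a polynomial in $\cT$, we find an element of $\cC$ whose symbol is not a multiple of a power of the symbol of $\Xi$. Differentiating it, we obtain a first order element of $\cC$ whose symbol is not proportional to that of $\Xi$. Now $\cC$ is stable under $S_N$ and contains $\cT$. Hence it contains operators
$$\tilde\xi_i=\xi_i+a_i,\qquad a_i\in\cR,\qquad i=1,\dots,N .$$
By averaging we may assume that $S_N$ permutes them. The commutator $[\tilde\xi_i,\tilde\xi_j]$ is an element of $\cC$ of order zero, hence a constant. It changes sign under the transposition $(i\,j)$, so it is zero. Induction on the order gives
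$$\cC=\C[\tilde\xi_1,\dots,\tilde\xi_N].$$
We use the generators $\delta=\tilde\xi_1-\tilde\xi_2$, $D_2=\tilde\xi_1+\tilde\xi_2$, and $D_j=\tilde\xi_j$ for $j\geq3$. Their first order parts are $\partial_\varphi$ and $\partial_{\psi_j}$.

Let $\cZ\subset\cC$ consist of the polynomials that are even in $\delta$ and preserve $\cF$ and $\varphi^{1-2\kappa}\cF$. It is a subalgebra. It is stable under $\partial/\partial D_j=[\,\cdot\,,\psi_j]$, because $\psi_j\in\cF$. It contains $L$, which depends on $\delta$: a symmetric polynomial independent of $\tilde\xi_1-\tilde\xi_2$ is a polynomial in $\sum\tilde\xi_i=\cT+\text{const}$.

Among the elements of $\cZ$ that depend on $\delta$, choose $L'$ of least degree $m$ in the $D_j$. Its $D$-derivatives do not depend on $\delta$, so $L'=g_1(\delta)+g_2(D)$, where $g_1$ has even degree $n\geq2$.

We claim that $m\leq1$. Otherwise the $(m-1)$-th derivatives of $g_2$ lie in $\cZ$. Their linear parts span a space $U\subset\cZ$, and the top homogeneous part of $g_2$ is a polynomial in the elements of $U$. Subtracting that part would lower $m$. Thus
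$$L'=g_1(\partial_\varphi+a)+\partial_\psi+b,$$
where $\partial_\psi$ is a constant vector field in the $\psi_j$, possibly zero, and $a,b\in\cR$. Commutativity of $\cC$ gives $\partial_\varphi b=\partial_\psi a$.

Let $k$ be the order of the pole of $a$ along $\varphi=0$. If $k\geq2$, then $b$ has a pole of order at most $k-1$. Then $L'(1)$ has a pole of order $nk$, which is impossible. So $a=a_{-1}(\psi)/\varphi+O(1)$, and $b$ is holomorphic. The coefficient of $\varphi^{\mu-n}$ in $L'(\varphi^\mu)$ is a nonzero multiple of
$$\prod_{i=0}^{n-1}(\mu+a_{-1}-i).$$
It must vanish both for $\mu=0$ and for $\mu=1-2\kappa$. This forces $2\kappa\in\Z$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Let $K\in\cA_N$ commute with $H$. We claim that
\begin{equation}\label{series}
\iota(K)=\sum_{n\geq0}\hbar^nf_n(\mathsf T),\qquad f_n\in\C[s],\quad\deg f_n\leq n .
\end{equation}
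Suppose $f_0,\dots,f_{n-1}$ have been found. By \eqref{defT}, the remainder $\hbar^nL+O(\hbar^{n+1})$ is the image of an element of $\cH_N\otimes\LL$ that commutes with $H$. So $L$ is symmetric, commutes with $\cT$, and has order at most $n$. Lemma \ref{two} and Theorem \ref{key} give $L=f_n(\cT)$, which proves the claim.

Take the symbols of top order in \eqref{series}. They show that $\bar K$ is a power series in $\bar H-NE$ in the formal neighbourhood of a general point of $C^N$. Therefore $d\bar K\wedge d\bar H=0$.

We deduce that $\bar K\in\C[\bar H]$. Choose an integral linear form $\ell$ on $\Z^2$ that is maximal on the Newton polygon only at a vertex $(a,b)$. Its value $e$ there is positive. Grade polynomials by $\ell$ applied to the total degree. The top part of $\bar H$ is a multiple of $Q=\sum_ix_i^ay_i^b$, which is a squarefree non-unit because $N\geq2$.

Let $Q'$ be the top part of $\bar K$, of degree $e'$. Then $dQ'\wedge dQ=0$. Contracting with the Euler field shows that $Q'^{\,e}/Q^{e'}$ is constant. So $Q'$ is a multiple of $Q^d$ for an integer $d\geq0$. Subtract a multiple of $\bar H^d$ and repeat. The degree decreases and cannot become negative, so $\bar K=g_0(\bar H)$ for a polynomial $g_0$.

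Applying this to $(K-g_0(H))/\hbar$, and so on, proves (2).

For (1), note that $H_P$ has $\ell$-degree $e$. The limits of commuting regular elements of $\ell$-degree at most $de$ lie in the span of $1,\bar H_P,\dots,\bar H_P^d$. By (S), such elements span a space of dimension at most $d+1$. It is therefore spanned by $1,H_P,\dots,H_P^d$. \qed

\begin{remark}
In genus one Lemma \ref{const} fails, since the Weierstrass function $\wp(\phi_1-\phi_2)$ is invariant under $\Xi$. This function has the double pole that the two exponents of Lemma \ref{two} require. So the proof leaves room for exactly the Calogero--Moser potential.
\end{remark}

\section{Sending one particle to infinity}\label{secinf}

The maps in this section are a finite-$N$ form of the asymptotic coproduct of the shuffle algebra \cite{FHHSY,Neg}. Restriction to the boundary is also the tool used in \cite{Rains}.

Expand the coefficients of $K\in\cH_N$ at $x_1=\infty$, and rescale $\Gamma_1\mapsto t^{-(N-1)/2}\Gamma_1$ and $\Gamma_j\mapsto t^{1/2}\Gamma_j$ for $j>1$. Call the result $\Phi^+K$. Define $\Phi^-K$ by expanding at $x_1=0$ and using the inverse rescaling. Both maps are homomorphisms. We write
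$$\Phi^\pm K=\sum_{\ga\in\Z^2}z^\ga\otimes\partial^\pm_\ga K ,$$
with $z^\ga$ acting on $x_1$. Inspection of \eqref{defD} shows that $\partial^\pm_\ga$ maps $\cH_N$ to $\cH_{N-1}$ and $\cA_N$ to $\cA_{N-1}$. In the limit, both $\partial^\pm_{(a,b)}$ extract the coefficient of $x_1^ay_1^b$. We draw $a$ horizontally and $b$ vertically.

\begin{lemma}\label{phi}
Let $K\in\cA_N$.
\begin{enumerate}
\item $\partial^-_{\ga'}\partial^+_\ga K=\partial^+_\ga\partial^-_{\ga'}K$.
\item $(1\otimes\Phi^+)\Phi^+K$ is a formal sum of terms $\Phi^+(F)\otimes B$, with finitely many terms for each degree of $F$. Here $F\in\cA_2$ is homogeneous and $B$ is a basis element of $\cA_{N-2}$. If the levels of $K$ lie in an interval, so do those of $F$. The same holds for $\Phi^-$.
\item Let $b$ be an upper or a lower bound for the levels of $K$. Suppose $\partial^+_{(a,b)}K=0$ for $a>a_0$, and $\partial^-_{(a,b)}K=0$ for $a<a_1$. If $a_0<a_1$, then $b$ is not a level of $K$. If $a_0=a_1\in\Z$, then $\partial^+_{(a_0,b)}K=\partial^-_{(a_0,b)}K$.
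\end{enumerate}
\end{lemma}
\begin{proof}
(1) Both sides come from the expansion in which one variable is large and another is small. The rescalings agree.

(2) Expand only the factors $v$ that join $\{1,2\}$ to $\{3,\dots,N\}$, with $x_1,x_2$ large. Rescale $\Gamma_1,\Gamma_2$ by $t^{-(N-2)/2}$ and the other $\Gamma_j$ by $t$. This homomorphism sends each generator to a series of tensor products of generators of $\cH_2$ and $\cH_{N-2}$. It preserves regularity and bounds on levels. Following it by $\Phi^+\otimes1$ gives $(1\otimes\Phi^+)\Phi^+$.

(3) Let $b$ be an upper bound, and write $K$ in terms of products \eqref{prod} with top level $b$. A term has $\lambda_1=b$ only if the index $1$ is shifted in every factor. So for $\lambda_1=b$,
$$K_\lambda=G_\lambda\prod_{j>1}\ \prod_{k=0}^{b-\lambda_j-1}v(q^kx_1/x_j),$$
where $G_\lambda$ is a Laurent polynomial in $x_1$. The limits of the product at $x_1=\infty$ and at $x_1=0$ are exactly cancelled by the rescalings in $\Phi^+$ and $\Phi^-$. The hypothesis confines the exponents of $G_\lambda$ to $[a_1,a_0]$, and both claims follow. For a lower bound, the index $1$ is shifted in no factor, and the argument is the same with $v(q^kx_j/x_1)$.
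\end{proof}

\begin{lemma}\label{segment}
Let $\ga=(a,b)$ be primitive. The levels of $u_\ga$ lie between $0$ and $b$, and
$$\Phi^\pm u_\ga=z^\ga\otimes1+1\otimes u_\ga+\cdots .$$
The omitted terms have exponents strictly to the left of the segment $[0,\ga]$ for $\Phi^+$, and strictly to its right for $\Phi^-$. There are none if $b=0$.
\end{lemma}
\begin{proof}
For $|b|\leq1$ this follows from the explicit formulas. For $|b|\geq2$, write $\ga=\ga'+\ga''$, where $\det(\ga',\ga'')=\pm1$ and both summands have second coordinate of the same sign as $b$. By \eqref{eha}, $u_\ga$ is proportional to $[u_{\ga'},u_{\ga''}]$. We use induction on $|b|$ and treat $\Phi^+$.

The claim on levels is clear. Let $\ell$ be the primitive linear form that vanishes on $\ga$ and increases to the right. Label the summands so that $\ell(\ga')=1$ and $\ell(\ga'')=-1$. The $\ell$-highest terms of $\Phi^+u_{\ga'}$ and $\Phi^+u_{\ga''}$ are $z^{\ga'}\otimes1$ and $1\otimes u_{\ga''}$, of degrees $1$ and $0$. They commute, so all exponents of $\Phi^+u_\ga$ satisfy $\ell\leq0$.

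The only lattice points with $\ell=0$ at the allowed levels are $\ga$ and $0$. The corresponding terms of the commutator are $[z^{\ga'},z^{\ga''}]\otimes1$ and $1\otimes[u_{\ga'},u_{\ga''}]$. Relation \eqref{eha}, for $1$ and for $N-1$ particles, completes the proof.
\end{proof}

\section{Reflexive polygons: the commuting family}\label{secyes}

Let $\Delta$ be reflexive. Using $SL_2(\Z)$, we assume that it has no horizontal edge, so that
$$\Delta=\{(a,b):\ b_-\leq b\leq b_+,\ \ l(b)\leq a\leq r(b)\}$$
has a single top vertex and a single bottom vertex. Among the lattice points of the strip $b_-\leq b\leq b_+$, let
$$R=\{a\geq r(b)\},\qquad L=\{a\leq l(b)\}\setminus R .$$
Since $\Delta$ is reflexive, \emph{$R\sqcup L$ is the set of all nonzero lattice points of the strip}. Put $\partial_\ga=\partial^+_\ga$ for $\ga\in R$, and $\partial_\ga=\partial^-_\ga$ for $\ga\in L$. Let $\cS_N\subset\cA_N$ consist of the elements with levels in $[b_-,b_+]$. For each of them, only finitely many $\partial_\ga K$ are nonzero.

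In the limit, the $\partial_\ga$ are ordinary partial derivatives. To see this, send the orbit sum in which each exponent $\ga\neq0$ occurs $m_\ga$ times to $\prod_\ga w_\ga^{m_\ga}/m_\ga!$. This identifies $\cS_N/\hbar\cS_N$ with the polynomials of degree at most $N$ in the variables $w_\ga$, and
\begin{equation}\label{deriv}
\partial_\ga\longleftrightarrow\frac{\partial}{\partial w_\ga},\qquad e_k(P_1,\dots,P_N)\longleftrightarrow\frac1{k!}\Big(\sum_\ga c_\ga w_\ga\Big)^k .
\end{equation}

\subsection{Two particles}

For $F\in\cS_2$, put $d_RF=\sum_{\ga\in R}z^\ga\otimes\partial_\ga F$. Let $1_R$ be the indicator function of $R$.

\begin{lemma}\label{twobody}
\begin{enumerate}
\item Let $\ga,\ga'$ be lattice points of the strip satisfying $a\leq r(b)$. There is a homogeneous $F\in\cS_2$ whose limit is the symmetrization of the monomial with exponents $(\ga,\ga')$, and for which
$$d_RF=1_R(\ga)\,z^\ga\otimes z^{\ga'}+1_R(\ga')\,z^{\ga'}\otimes z^\ga .$$
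\item If $d_RF=\hbar^nG$ with $G$ regular, then for $\ga,\ga'\in R$ the coefficients of $z^\ga\otimes z^{\ga'}$ and of $z^{\ga'}\otimes z^\ga$ in $G$ agree modulo $\hbar$.
\end{enumerate}
The mirror statements hold for $L$ and $\Phi^-$.
\end{lemma}
\begin{proof}
(1) Write $\ga'-\ga=me$ with $e$ primitive and $m\geq0$. Express $s_1^m+s_2^m$ as a polynomial in $s_1+s_2$ and $s_1s_2$, and substitute the commuting elements $u_e$ and $Z^e$. Call the result $U$. We have $\Phi^+Z^\ga=z^\ga\otimes z^\ga$ for every $\ga$. By Lemma \ref{segment}, a suitable power of $q^{1/2}$ times $Z^\ga U$ is an element $F\in\cS_2$ with
$$\Phi^+F=z^\ga\otimes z^{\ga'}+z^{\ga'}\otimes z^\ga+\cdots .$$
The omitted exponents of the first particle lie strictly to the left of the segment $[\ga,\ga']$. As $r$ is concave, none of them is in $R$.

(2) For $n=0$ this is the symmetry of $\bar F$. If $n>0$, no monomial of $\bar F$ has its first exponent in $R$, and by symmetry none has its second exponent in $R$. By (1), $\bar F$ lifts to an element $F'$ with $d_RF'=0$. Replace $F$ by $(F-F')/\hbar$ and use induction on $n$.
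\end{proof}

\subsection{Construction}

Put $c_\ga=0$ off the boundary of $\Delta$. Set $H_0^{(N)}=1$ and $H_{-1}^{(N)}=0$.

\begin{thm}\label{exist}
For $1\leq k\leq N$ there are unique elements $H_k^{(N)}\in\cS_N$ such that
\begin{equation}\label{rec}
\partial_\ga H_k^{(N)}=c_\ga H_{k-1}^{(N-1)}\quad(\ga\in R\sqcup L),\qquad\tau\big(H_k^{(N)}\big)=0 .
\end{equation}
They lie in $\cH_N$ and have properties (1) and (2) of Theorem \ref{thmB}. Moreover $H_1^{(N)}=H_P$.
\end{thm}
\begin{proof}
By \eqref{deriv} and (S), the common kernel of the $\partial_\ga$ consists of the scalars. This gives uniqueness. The boundary points of $\Delta$ are primitive, so Lemma \ref{segment} shows that $H_P$ solves \eqref{rec} for $k=1$.

Let $k\geq2$, and use induction on $N$. Write $K'=H_{k-1}^{(N-1)}$ and $K''=H_{k-2}^{(N-2)}$. Suppose that $K\in\cS_N$ satisfies
$$\partial_\ga K=c_\ga K'+\hbar^n\al_\ga,\qquad\al_\ga\in\cS_{N-1}.$$
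For $n=0$ we may take $K=0$. We claim that
\begin{equation}\label{closed}
\partial_{\ga'}\bar\al_\ga=\partial_\ga\bar\al_{\ga'}\qquad(\ga,\ga'\in R\sqcup L).
\end{equation}
If $\ga\in R$ and $\ga'\in L$, this follows from Lemma \ref{phi}(1) and $\partial_\ga K'=c_\ga K''$. To treat $\ga,\ga'\in R$, consider
$$\hbar^n\sum_{\ga\in R}z^\ga\otimes\Phi^+\al_\ga=\sum_{\ga\in R}z^\ga\otimes\Phi^+\partial_\ga K-\sum_{\ga\in R}c_\ga z^\ga\otimes\Phi^+K' .$$
Decompose by the total degree of the first two factors and by a basis of $\cA_{N-2}$. Each component of the first sum on the right is in the image of $d_R$, by Lemma \ref{phi}(2). The second sum equals
$$\sum_{\ga,\ga'\in R}c_\ga c_{\ga'}\,z^\ga\otimes z^{\ga'}\otimes K''+\sum_{\ga\in R,\ \ga'\notin R}c_\ga\,z^\ga\otimes z^{\ga'}\otimes\partial^+_{\ga'}K' ,$$
so its components are in that image by Lemma \ref{twobody}(1). Lemma \ref{twobody}(2) now gives \eqref{closed}. The case $\ga,\ga'\in L$ is the mirror image.

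By \eqref{deriv} and the Poincar\'e lemma, there is $J\in\cS_N$ with $\partial_\ga\bar J=\bar\al_\ga$ for all $\ga$. Then $K-\hbar^nJ$ solves the equations modulo $\hbar^{n+1}$. So for every $n$ there is a solution $K_n$ modulo $\hbar^n$.

Modulo $\hbar^n$, the coefficients of $K_n$ have poles at $x_i=0,\infty$ of order bounded independently of $n$. Expand $K_n$ in the basis of Lemma \ref{basis}, going down through the finitely many dominant $\lambda$ with levels in $[b_-,b_+]$. The function $v_\lambda$ tends to a unit of $\cO$ at $x_i=0,\infty$. Hence at each step the orbit sums $m$ that occur modulo $\hbar^n$ belong to a finite set independent of $n$. We may thus take all $K_n$ in one $\cO$-submodule of finite rank. A finite linear system over $\cO$ that is solvable modulo every $\hbar^n$ is solvable. Subtracting the trace from a solution gives $H_k^{(N)}$.

The linear map $K\mapsto((\partial_\ga K)_\ga,\tau(K))$ is injective and defined over $\K$. Applying a left inverse to \eqref{rec} shows that $H_k^{(N)}$ lies in $\cH_N$ and is homogeneous of degree $k$ in $c$. The form of the limit follows from \eqref{deriv}.
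\end{proof}

\subsection{Commutativity}

Let $\rho$ be the integral linear form that equals $1$ on a given edge of $\Delta$. Use $\Phi^+$ if the edge faces right and $\Phi^-$ if it faces left. Let $\deg_\rho K$ be the largest value of $\rho$ on the exponents of that expansion. Put $P_\rho=\sum_{\rho(\ga)=1}c_\ga z^\ga$. For $K=H_k^{(N)}$ and $K'=H_{k-1}^{(N-1)}$, equation \eqref{rec} gives
\begin{equation}\label{lead}
\Phi^\pm K=P_\rho\otimes K'+K_{[0]}+(\text{terms with }\rho<0),
\end{equation}
where $K_{[0]}$ is the part with $\rho=0$. At the top and bottom vertices we have used Lemma \ref{phi}(3).

\begin{thm}\label{commute}
The operators $H_1^{(N)},\dots,H_N^{(N)}$ commute.
\end{thm}
\begin{proof}
They are polynomial in $c$, so we may assume that $c_\ga>0$ at all boundary lattice points. We use induction on $N$, the case $N=1$ being trivial. Let $K,\tilde K$ be two of the operators, and let $J=[K,\tilde K]$.

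By induction $[K',\tilde K']=0$, so \eqref{lead} gives $\deg_\rho J\leq1$ for every edge. The lines of the two edges at the top vertex cross there. By Lemma \ref{phi}(3), $J$ therefore has no level above $b_+$. Likewise it has none below $b_-$. So $J\in\cS_N$, and its part with $\rho=1$ is supported on the edge.

We compute that part. Let $e$ be the primitive direction of the edge, and put $s=z^e$. Write $P_\rho=f(s)z^{\ga_0}$, and choose the sign of $e$ so that $z^{\ga_0}s=qs\,z^{\ga_0}$. The terms $K_{[0]}$ and $\tilde K_{[0]}$ are Laurent polynomials in $s$ with coefficients in $\cH_{N-1}$. The part of $\Phi^\pm J$ with $\rho=1$ is $f(s)G(s)z^{\ga_0}$, where
$$G(s)=K'\tilde K_{[0]}(qs)-\tilde K_{[0]}(s)K'-\tilde K'K_{[0]}(qs)+K_{[0]}(s)\tilde K' .$$
The exponents of $f$ already fill the edge. Hence $G$ equals its constant term,
\begin{equation}\label{Jprime}
J'=[K',\partial_0^\pm\tilde K]-[\tilde K',\partial_0^\pm K].
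\end{equation}
Comparing coefficients at the vertices, with Lemma \ref{phi}(3) at the top and bottom, shows that $J'$ is the same for all edges. Thus $\partial_\ga J=c_\ga J'$ for all $\ga\in R\sqcup L$.

Suppose $J\neq0$, and divide $J$ and $J'$ by a power of $\hbar$ so that $\bar J\neq0$. Since $\tau(J)=0$, the limit $\bar J$ is not constant. By \eqref{deriv} it is a polynomial in $\sum c_\ga w_\ga$. Hence
$$\bar J'=g(P_2,\dots,P_N),$$
with $g\neq0$ symmetric and of degree at most one in each variable.

Let $B$ be any polynomial in the $H_j^{(N-1)}$. It commutes with $K'$ and $\tilde K'$, so \eqref{Jprime} gives $\tau(J'B)=0$. Passing to the limit and symmetrizing, we get
$$CT\big(g(P_2,\dots,P_N)\,P_2^{n_2}\cdots P_N^{n_N}\big)=0\qquad\text{for all }n_j\geq0 .$$
Now $CT(1)=1$ and $CT(P)=0$. Also $CT(P^n)>0$ for some $n\geq2$, because the coefficients are positive and the origin is interior. So the functionals $g_1\mapsto CT(g_1(P)P^n)$ separate the polynomials $g_1$ of degree at most one. Their tensor products then force $g=0$, a contradiction.
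\end{proof}

\subsection{The centralizer}

It remains to prove Theorem \ref{thmB}(3). Assume that the vertex coefficients are nonzero. The closure of a generic curve $P=E$ in the toric surface of $\Delta$ is ample and avoids the fixed points. It is smooth: on the boundary this holds because the section $1$ vanishes there to first order. Hence it is irreducible.

Let $K\in\cA_N$ commute with $H_P$. Then $\bar K$ Poisson commutes with $\sum P_i$. So its restriction to a generic product of curves $\prod_i\{P_i=E_i\}$ is killed by $\sum\xi_i$. By Lemma \ref{holo} and the first paragraph of the proof of Lemma \ref{const}, this restriction has no poles, and is constant. The map $(P_1,\dots,P_N)$ is onto $\C^N$, so $\bar K=g(P_1,\dots,P_N)$ for a symmetric polynomial $g$.

Fix an edge $\rho$. If $\deg_\rho K\leq d$, then $g$ has degree at most $d$ in each variable. By (S), the elements of the centralizer with $\deg_\rho\leq d$ form a space of dimension at most $\binom{N+d}{d}$. This space contains the $\binom{N+d}{d}$ independent monomials of degree at most $d$ in $H_1,\dots,H_N$. They therefore span it. \qed

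\begin{example}
For $P=x+x^{-1}+y+y^{-1}$ we obtain Harper operators with Ruijsenaars interaction:
$$H_P=\sum_i\Big(x_i+x_i^{-1}+\prod_{j\neq i}v(x_i/x_j)\,\Gamma_i+\prod_{j\neq i}v(x_j/x_i)\,\Gamma_i^{-1}\Big).$$
For $N=2$, the second Hamiltonian is, up to an additive constant,
\begin{align*}
H_2={}&Z^{(1,0)}+Z^{(-1,0)}+Z^{(0,1)}+Z^{(0,-1)}+u_{(1,0)}u_{(-1,0)}+u_{(0,1)}u_{(0,-1)}\\
&+\sum_{i\neq j}(x_j+x_j^{-1})\big(v(x_i/x_j)\Gamma_i+v(x_j/x_i)\Gamma_i^{-1}\big).
\end{align*}
Now add $\epsilon\sum_ix_i^2$ to $H_P$, with $\epsilon\in\C^*$. The new curve has genus two. By Theorem \ref{thmA}, for every $N\geq2$ the new Hamiltonian commutes only with its own polynomials.
\end{example}

\section{Discussion/Conclusion}\label{secconc}

\subsection{The remaining genus one case}

If the origin is interior to the Newton polygon, Lemma \ref{holo} shows that the genus is at least one. Theorem \ref{thmA} disposes of every genus above one. We expect that every $P$ of genus one has some integrable quantization in $\cA_N$. We have proved this only for reflexive polygons. In the other cases the set $R\sqcup L$ misses some nonzero lattice points, and the recursion \eqref{rec} would need further conditions at the multiple roots of the edge polynomials. These cases include Halphen pencils, for which the statement would be a trigonometric analogue of Conjecture 1 in \cite{Rains}.

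\subsection{Other limitations}

Theorem \ref{thmA} treats $q$ and $t$ as independent indeterminates. It cannot hold for all numerical values, since at $t=1$ the particles are free. We have not determined the exceptional values.

It also assumes that the origin is an interior point. If the origin is on the boundary, $\omega$ may have poles, and the diagonal flow may have invariants other than constants. Theorem \ref{thmB}(1) and (2) still apply whenever the support of $P$ lies in a reflexive polygon.

\end{document}
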